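\documentclass[10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{{\bf Theorem}}[section]
\newtheorem{proposition}[theorem]{{\bf Proposition}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{fact}[theorem]{{\bf Fact}}

\def\bR{{\mathbb R}}\def\bQ{{\mathbb Q}}\def\bZ{{\mathbb Z}}
\def\bF{{\mathbb F}}\def\bP{{\mathbb P}}
\def\bfA{{\bf A}}\def\bfB{{\bf B}}\def\bfC{{\bf C}}\def\bfE{{\bf E}}
\def\bfG{{\bf G}}\def\bfI{{\bf I}}\def\bfQ{{\bf Q}}\def\bfS{{\bf S}}
\def\bfT{{\bf T}}\def\bfZ{{\bf Z}}
\def\bfb{{\bf b}}\def\bfg{{\bf g}}\def\bfp{{\bf p}}\def\bfr{{\bf r}}
\def\bfu{{\bf u}}\def\bfv{{\bf v}}\def\bfx{{\bf x}}\def\bfy{{\bf y}}
\def\bfz{{\bf z}}\def\one{{\bf 1}}\def\bphi{{\boldsymbol\phi}}
\def\clE{{\cal E}}\def\clF{{\cal F}}\def\clJ{{\cal J}}\def\clL{{\cal L}}
\def\clN{{\cal N}}\def\clR{{\cal R}}\def\clX{{\cal X}}
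\newcommand{\transp}{{\sf T}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Universal Unlabeled Sensing in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unnikrishnan, Haghighatshoar and Vetterli proved that, for a random $M\times K$ matrix $\bfA$, any $2K$ entries of $\bfA\bfx$ determine $\bfx$ even when their positions are unknown. Their algorithm is an exhaustive search. We show that the same number of measurements allows recovery of every signal in polynomial time. For every $M\geq 2K$, an arbitrarily small perturbation of any sensing matrix makes every $\bfx$ recoverable in polynomial time from any $2K$ unlabeled measurements, and from any $2K+2e$ values of which $e$ are arbitrary outliers. If the first column of the matrix consists of ones, then $2K-1+2e$ values suffice, and no matrix can do with fewer. For an unperturbed matrix with i.i.d.\ entries from a continuous distribution, we obtain universal recovery in polynomial time provided that the number of unobserved rows is bounded. The case of many unobserved rows remains open for this ensemble. Both algorithms are globally stable under noise, with constants that are exponential in a polynomial of the problem size. The first construction also gives linear codes of every dimension, over large prime fields, that attain the half-Singleton bound and are decodable in polynomial time.
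\end{abstract}

\section{Introduction}\label{sec:intro}

In unlabeled sensing, a signal $\bfx\in\bR^K$ is measured with a known $M\times K$ matrix $\bfA$. The observer receives $N$ of the $M$ resulting numbers, with no indication of which row produced which number. Thus
\begin{equation}\label{eqn:model}
\bfy=\bfS\bfA\bfx ,
\end{equation}
where the unknown \emph{selection matrix} $\bfS$ consists of $N$ distinct rows of the $M\times M$ identity, in any order. The main theorem of Unnikrishnan, Haghighatshoar and Vetterli \cite{uhv} concerns matrices with i.i.d.\ entries from a continuous distribution. It states that if $N\geq 2K$, then with probability $1$ every $\bfx$ is determined by $\bfy$. The guarantee is \emph{universal}: the signal may be chosen by an adversary who has seen $\bfA$. Recovery in \cite{uhv} is by trying all selection matrices, and that paper asks whether a faster algorithm exists.

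The uniqueness statement is now well understood. Han, Lv and Sun \cite{han} obtained it independently. They also studied stability, gave explicit frames built from cube roots of primes, and showed that $2K-1$ measurements are necessary. Dokmani\'c \cite{dok}, Tsakiris \cite{tsa}, and Peng and Tsakiris \cite{pengtsa} extended uniqueness from selections to general families of linear maps.

Much less is known about computation. The problem is NP-hard for worst-case matrices \cite{pwc}. The closest positive result is due to Hsu, Shi and Sun \cite{hss}; see also \cite{ahss}. For Gaussian $\bfA$ and $M=N>K$, they use lattice reduction to recover a signal that is fixed \emph{before} $\bfA$ is drawn. Their analysis shows that the true permutation gives, up to multiples, the only short vector of a lattice. A signal that depends on $\bfA$ can create many other short vectors, and their method needs all rows to be observed.

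The same problem arises over finite fields. A linear $[M,K]$ code corrects at most $M-2K+1$ insertions and deletions, which is the half-Singleton bound \cite{cghl}. Reed--Solomon codes over large fields attain this bound \cite{cst}. Con \cite{con} showed that they do so even after an arbitrary permutation of the symbols, and asked for an efficient reconstruction algorithm. The recent decoders in \cite{zszg,fkz} reach the bound for $K=2$. To our knowledge, in neither setting was there a family of matrices with growing $K$ for which every signal is known to be recoverable in polynomial time from $2K$ unlabeled measurements.

Our main construction stores the labels in the arithmetic of the rows. As an illustration, let $K=1$ and $\bfA=[2,\;2^2,\;2^4,\;2^8]^\transp$. The exponents have distinct differences, so the ratio of two nonzero measurements reveals both labels. For larger $K$ we fix a prime $q$ and make each row divisible by a different power of $q$. An adversarial signal can now make $K-1$ measurements divisible by additional powers of $q$, and so forge their labels. But it can only \emph{raise} an exponent. We therefore use many primes, each of which ranks the rows in a different order. To keep $\ell$ labels plausible for one measurement, the adversary must tamper with it at roughly a fraction $1-1/\ell$ of the primes. With $2K$ measurements, the resulting bound on the ambiguity is just what weighted Reed--Solomon list decoding requires. All conditions on $\bfA$ are congruences, so they can be met by changing only the low-order digits of a given matrix.

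\medskip
\noindent\textit{Contributions}:
\begin{itemize}
\item For all $M\geq N\geq 2K$, every matrix is arbitrarily close to one that admits universal recovery in polynomial time. With a column of ones the threshold drops to $2K-1$. Each outlier costs two further measurements, and these thresholds are optimal.
\item For the i.i.d.\ matrices of \cite{uhv} themselves, we give a universal algorithm that runs in polynomial time when $M-N$ is bounded, and in particular when $M=N=2K$.
\item We prove global stability of both algorithms. We also give a fully explicit matrix for oversampling factor $3$, and efficiently decodable codes at the half-Singleton bound.
\end{itemize}

\noindent\textit{Paper organization}:
Section \ref{sec:problem} states the results and Section \ref{sec:alg} describes the algorithms. Section \ref{sec:proof} contains the main proofs. The converse is in Section \ref{sec:converse}, noise and finite fields are treated in Section \ref{sec:stability}, and Section \ref{sec:conc} lists what remains open.

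\medskip
\noindent\textit{Notations and terminology}:
We write $[n]=\{1,\dots,n\}$, and $\clN(\cdot)$ and $\clR(\cdot)$ for the null space and the range. Norms are Euclidean or operator norms. The $i$-th row of $\bfB$ is $\bfb^i$, and $\bfy_\clJ$ is the restriction of $\bfy$ to the index set $\clJ$. The symbol $\one_h$ denotes a column of ones if $h=1$ and an empty block if $h=0$. For a prime $q$, we write $\nu_q(a)$ for the exponent of $q$ in the rational number $a$, with $\nu_q(0)=\infty$. ``Polynomial time'' refers to the bit length of the rational input.

If $\bfG$ has rank $r\geq1$, the product of its nonzero singular values is at least the absolute value of any $r\times r$ minor $\Delta$. Hence, for $\Delta\neq0$,
\begin{equation}\label{eqn:minor}
\dist(\bfu,\clN(\bfG))\leq \|\bfG\|^{r-1}\,\|\bfG\bfu\|/|\Delta| .
\end{equation}

\section{Problem Statement and Main Results}\label{sec:problem}

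We allow $e$ of the $N$ observations to be arbitrary, where $0\leq e\leq N\leq M+e$. A vector $\bfx\in\bR^K$ \emph{explains $\bfy\in\bR^N$ within $\eta$} if
\[
\|\bfy_\clJ-\bfS\bfA\bfx\|\leq\eta
\]
for some set $\clJ\subset[N]$ of size $N-e$ and some $(N-e)\times M$ selection matrix $\bfS$. When $\eta=0$ we call $\bfx$ an \emph{explanation} of $\bfy$. For $j\in\clJ$, the \emph{label} $s(j)\in[M]$ is the row that $\bfS$ assigns to $y_j$. The model \eqref{eqn:model} is the case $e=\eta=0$.

\begin{theorem}[Main Result]\label{thm:main}
There is a randomized polynomial-time procedure that takes a rational $M\times K$ matrix $\bfA^0$ with $M\geq 2K$, and rational $\varepsilon,\delta\in(0,1/2)$, and returns a rational matrix $\bfA$ whose entries are within $\varepsilon$ of those of $\bfA^0$. With probability at least $1-\delta$, the following hold for all $N$ and $e$ with $N\geq 2K+2e$.
\begin{enumerate}
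\item[(a)] Every $\bfy\in\bR^N$ has at most one explanation.
\item[(b)] For rational $\bfy$, a deterministic polynomial-time algorithm finds the explanation if there is one.
\item[(c)] Given rational $\bfy$ and $\eta>0$, a deterministic polynomial-time algorithm returns $\widehat\bfx$ such that $\|\widehat\bfx-\bfx\|\leq\kappa\eta$ for every $\bfx\in\bR^K$ that explains $\bfy$ within $\eta$. Here $\log\kappa$ is bounded by a polynomial in the bit length of $\bfA$.
\end{enumerate}
If $K\geq2$ and the first column of $\bfA^0$ consists of ones, a variant of the procedure keeps that column and achieves (a)--(c) for all $M\geq 2K-1$ and $N\geq 2K-1+2e$.
\end{theorem}

The algorithms are given the choices made by the procedure. One may take for $\bfA^0$ a rational approximation of any real matrix, for instance of an i.i.d.\ sample. The next theorem needs no perturbation. Since its matrix has real entries, the algorithm works with a rational approximation $\widetilde\bfA$.

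\begin{theorem}[I.i.d.\ matrices]\label{thm:iid}
Let $M\geq N\geq 2K$ and let $\bfA$ have i.i.d.\ entries with an arbitrary density $f$. Let $\delta\in(0,1/2)$, and choose $\rho\geq2$ so that an entry $a$ satisfies $\bP(\max\{|a|,f(a)\}>\rho)\leq\delta/(2MK)$. Let $\clF$ be a family of $2K$-subsets of $[M]$ such that every $N$-subset contains a member of $\clF$. There is a number $\kappa=(\rho/\delta)^{\poly(M)}$ such that, with probability at least $1-\delta$, the following hold for all $\bfx,\bfx'\in\bR^K$ and all $N\times M$ selection matrices $\bfS,\bfS'$.
\begin{enumerate}
\item[(a)] $\|\bfx-\bfx'\|\leq\kappa\|\bfS\bfA\bfx-\bfS'\bfA\bfx'\|$.
\item[(b)] Given rational $\widetilde\bfA$, $\bfy$ and $0<\varepsilon\leq1/\kappa$ with $\|\widetilde\bfA-\bfA\|\leq\varepsilon$ and $\|\bfy-\bfS\bfA\bfx\|\leq\varepsilon\|\bfx\|$, a deterministic algorithm returns $\widehat\bfx$ with $\|\widehat\bfx-\bfx\|\leq\kappa\varepsilon\|\bfx\|$. Its running time is $|\clF|$ times a polynomial.
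\end{enumerate}
\end{theorem}

A suitable $\rho$ always exists, and it is polynomial in $M/\delta$ if $f$ is bounded and has a finite moment of positive order. The algorithm does not depend on $\rho$ or $\delta$. Hence, with probability $1$, it recovers every signal from noiseless data to any desired accuracy, and $t$ correct bits require $t+\log_2\kappa$ bits of input precision. For $M=N$ we can take $|\clF|=1$. In general the $2K$-subsets of $[M-N+2K]$ will do, and their number is polynomial when $M-N$ is bounded.

\begin{corollary}\label{cor:codes}
Let $K\geq2$ and $M\geq 2K-1$. A randomized procedure running in time $\poly(M)$ produces, with probability at least $3/4$, an integer $M\times K$ matrix $\bfC$ with the following property. For every prime $P>2^{\poly(M)}$, the columns of $\bfC$ generate an $[M,K]$ code over $\bF_P$ that can be decoded in time $\poly(M,\log P)$ from an arbitrary permutation followed by up to $M-2K+1$ insertions and deletions.
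\end{corollary}

These codes are not constructed as Reed--Solomon codes, so the decoding question of \cite{con,zszg} for that particular family is not settled here.

\section{The Recovery Algorithms}\label{sec:alg}

We use two published algorithms.

\begin{fact}[Lattice reduction \cite{lll}]\label{fact:lll}
Given a rational basis of a lattice of rank $n$, one can compute in polynomial time a \emph{reduced} basis $\bfg^1,\dots,\bfg^n$, for which $\prod_m\|\bfg^m\|$ is at most $2^{n(n-1)/4}$ times the determinant of the lattice.
\end{fact}

Let $\bfg=\sum_m\alpha_m\bfg^m$ be a lattice vector. Replacing $\bfg^m$ by $\bfg$ multiplies the volume spanned by the basis by $|\alpha_m|$. Hadamard's inequality therefore gives
\begin{equation}\label{eqn:lll}
\|\alpha_m\bfg^m\|\leq 2^{n^2}\|\bfg\|\qquad\text{for all }m\in[n].
\end{equation}

\begin{fact}[Weighted list decoding \cite{gs}; see also \cite{kv}]\label{fact:gs}
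Let $w$ be a prime, let $1\leq k\leq w$, and let distinct points $(t_a,u_a)\in\bF_w^2$ carry positive integer weights $\mu_a$. In time polynomial in $w$ and $\sum_a\mu_a$, one can list all polynomials $p\in\bF_w[t]$ of degree less than $k$ with
\[
\Big(\sum_{a:\,p(t_a)=u_a}\mu_a\Big)^2>(k-1)\sum_a\mu_a^2 .
\]
\end{fact}

\subsection{Marked matrices}

Put $\beta_i=2Mi^2+i$ for $i\in[M]$. This increasing sequence is a Sidon sequence, that is, its nonzero differences are distinct. Indeed, if $\beta_a+\beta_b=\beta_c+\beta_d$, then $2M$ divides $a+b-c-d$, which must be zero. Then also $a^2+b^2=c^2+d^2$, so $\{a,b\}=\{c,d\}$.

Call permutations $\pi_1,\dots,\pi_R$ of $[M]$ \emph{balanced} if, for every $\clL\subset[M]$ and every $i\in\clL$,
\begin{equation}\label{eqn:balanced}
\frac1R\,\big|\{r:\pi_r(i)=\max\pi_r(\clL)\}\big|\leq\frac1{|\clL|}+\frac1M .
\end{equation}
This is a form of the approximate min-wise independence of \cite{bcfm}.

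Let $w,q_1,\dots,q_R$ be distinct primes larger than $M$, and put $\bfv^i=(1,i,\dots,i^{k-1})$. Any $k$ of these Vandermonde rows are independent modulo each of the primes. An integer $M\times k$ matrix $\bfB$ is \emph{marked} if, for balanced permutations $\pi_1,\dots,\pi_R$ and all $i$ and $r$,
\begin{equation}\label{eqn:marked}
\bfb^i\equiv\bfv^i\pmod w,\qquad
\bfb^i\equiv q_r^{\beta_{\pi_r(i)}}\,\bfv^i\pmod{q_r^{\beta_M+1}} .
\end{equation}

\subsection{The perturbation}\label{sec:perturb}

Let $h=0$ in the general case of Theorem \ref{thm:main} and $h=1$ in the variant, and put $k=K-h$. Draw $R=M^2(M+\lceil\log_2(1/\delta)\rceil)$ independent uniform permutations of $[M]$. We impose the following congruences on an integer $M\times k$ matrix $\bfB$, using the smallest primes above $M$.
\begin{itemize}
\item If $h=0$, we require \eqref{eqn:marked}.
\item If $h=1$, we take $M$ disjoint sets of $R+1$ primes, one for each $i_0\in[M]$. For the set belonging to $i_0$, we require \eqref{eqn:marked} for all $i\neq i_0$, and $\bfb^{i_0}\equiv0$ to the same moduli.
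\end{itemize}
By the Chinese remainder theorem, this prescribes each entry of $\bfB$ modulo an integer $\Lambda$ of polynomial bit length. Put
\[
U=\lceil 4M^{2M+1}/\delta\rceil,\qquad D=\lceil \Lambda U/\varepsilon\rceil .
\]
Choose each entry $B_{il}$ independently and uniformly among the $U$ smallest integers that are at least $DA^0_{i,l+h}$ and lie in the prescribed class. Return $\bfA=[\one_h,\;\bfB/D]$. Each entry has moved by at most $\Lambda U/D\leq\varepsilon$, and the procedure takes polynomial time.

\subsection{Algorithm 1: marked matrices}

The input is a marked $M\times k$ matrix $\bfB$, a rational $\bfy$, and $e$ with $N\geq2k+2e$. We clear denominators so that $\bfy\in\bZ^N$, and undo this scaling at the end. The output is a list of candidate explanations with respect to $\bfB$. Initially it contains only $0$.

\begin{enumerate}
\item \emph{Offsets.} For each $r$, find an integer $d_r$ such that at least $N-e-k+1$ of the numbers $d_r+\beta_1,\dots,d_r+\beta_M$ occur among $\nu_{q_r}(y_1),\dots,\nu_{q_r}(y_N)$. There are at most $MN$ values to try. If none works, stop.
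\item \emph{Label lists.} For $j\in[N]$ let
\[
\clL_j=\{i\in[M]:\ d_r+\beta_{\pi_r(i)}\leq\nu_{q_r}(y_j)\text{ for all }r\}.
\]
Put $\omega_j=1/|\clL_j|$, or $\omega_j=0$ if $\clL_j$ is empty, and put $W=\sum_j\omega_j$. If $W=0$, stop.
\item \emph{Digits.} A \emph{matching} is a set $\clE$ of pairs $(j,i)$ with $i\in\clL_j$, in which no $j$ and no $i$ is repeated. It is \emph{heavy} if $(\sum_{(j,i)\in\clE}\omega_j)^2\geq kW$. Let $\clX_m$ be the set of $\bfz\in\{0,\dots,w^m-1\}^k$ such that
\begin{equation}\label{eqn:cong}
y_j\equiv\langle\bfb^i,\bfz\rangle\pmod{w^m}
\end{equation}
for all pairs of some heavy matching. Let $H=k!\,c^k$, where $c$ is the largest absolute value of an entry of $\bfB$ or $\bfy$. Compute $\clX_1,\clX_2,\dots$ by Proposition \ref{prop:digits}, until $w^m>2H^2$.
\item \emph{Reconstruction.} For each $\bfz\in\clX_m$, list the rational vector congruent to $\bfz$ modulo $w^m$ whose numerators and denominators are at most $H$ in absolute value, if there is one.
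\end{enumerate}

The vector in the last step is unique, and the extended Euclidean algorithm finds it. Computing a rational solution from its $w$-adic digits in this way follows Dixon \cite{dixon}.

\subsection{Algorithm 2: i.i.d.\ matrices}

The input is $\widetilde\bfA$, $\bfy$, $\varepsilon$ and $\clF$. If $\bfy=0$, return $0$. Otherwise rescale so that $\max_j|y_j|=|y_{j^*}|=1$, and undo the scaling at the end.

\begin{enumerate}
\item For each member of $\clF$, let $\bfT$ be a $2K\times M$ matrix selecting it. Reduce the lattice of rank $2KN+K$ formed by the vectors
\[
\bfg(\bfZ,\bfz)=\big(\bfZ,\ \bfz,\ \varepsilon^{-1}(\bfZ\bfy-\bfT\widetilde\bfA\bfz)\big),
\qquad \bfZ\in\bZ^{2K\times N},\quad \bfz\in\varepsilon\bZ^K .
\]
\item For each reduced basis vector $\bfg(\bfZ,\bfz)$ and each $i\in[M]$ with $(\widetilde\bfA\bfz)_i\neq0$, form the candidate $y_{j^*}\bfz/(\widetilde\bfA\bfz)_i$.
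\item Return a candidate $\widehat\bfx$ with the least residual $\min_{\bfS'}\|\bfy-\bfS'\widetilde\bfA\widehat\bfx\|$.
\end{enumerate}

Computing a residual is an assignment problem, so the running time is as stated in Theorem \ref{thm:iid}.

\section{Proof of the Main Results}\label{sec:proof}

We first prove a uniqueness statement that both theorems need. We then analyze Algorithm 1, which gives parts (a) and (b) of Theorem \ref{thm:main}, and finally Algorithm 2.

\subsection{Uniqueness}

In this subsection $h\in\{0,1\}$, $n=2k+h\leq M$, and all selection matrices are $n\times M$. A matrix that depends on $\bfB$ has \emph{maximal rank} at $\bfB$ if no other choice of $\bfB\in\bR^{M\times k}$ gives it a larger rank. Recovery up to scale under general linear maps was studied in \cite{dok,tsa}. We need a version with no hypothesis on one of the two maps. The proof is the classical perturbation argument for spaces of matrices of bounded rank \cite{flanders}.

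\begin{lemma}\label{lem:parallel}
Let $\bfZ$ be any real $n\times M$ matrix and let $\bfT$ be a selection matrix. Suppose that $\bfG=[\one_h,\ \bfZ\bfB,\ -\bfT\bfB]$ has maximal rank at $\bfB$. Let $\bfu=[\alpha;\bfp;\bfp']$ be a nonzero vector in $\clN(\bfG)$, where $\alpha$ is absent if $h=0$. Then there is $\bphi\neq0$ with
\begin{equation}\label{eqn:rankone}
(\bfZ^\transp\bphi)\,\bfp^\transp=(\bfT^\transp\bphi)\,\bfp'^\transp .
\end{equation}
In particular, $\bfp'$ is a multiple of $\bfp$.
\end{lemma}

\begin{proof}
The square matrix $\bfG$ is singular, so $\bphi^\transp\bfG=0$ for some $\bphi\neq0$. Let $r$ be its rank. Choose bases in which $\bfG={\rm diag}(\bfI_r,0)$, with $\bfu$ as the $(r+1)$-th basis vector of the domain and $\bphi$ as the $(r+1)$-th coordinate functional of the target. If $\bfB$ is replaced by $\bfB+t\bfE$, the leading minor of order $r+1$ becomes
\[
t\,\bphi^\transp(\bfZ\bfE\bfp-\bfT\bfE\bfp')+O(t^2).
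\]
By maximality it vanishes for all $t$ and $\bfE$, which gives \eqref{eqn:rankone}. The last claim follows because $\bfT^\transp\bphi\neq0$.
\end{proof}

Call $\bfB$ \emph{regular} if $[\one_h,\ \bfS\bfB,\ -\bfS'\bfB]$ and $[\one_h,\ (\bfS+\bfS')\bfB]$ have maximal rank at $\bfB$ for all selection matrices $\bfS,\bfS'$. Almost every $\bfB$ is regular. The next statement thus recovers the theorem of \cite{uhv} when $h=0$. For $h=1$ it is a real analogue of the theorem of \cite{con}.

\begin{proposition}\label{prop:unique}
If $\bfB$ is regular and $\bfS[\one_h,\bfB]\bfx=\bfS'[\one_h,\bfB]\bfx'$, then $\bfx=\bfx'$.
\end{proposition}

\begin{proof}
Write $\bfx=[x_0;\bfp]$, $\bfx'=[x_0';\bfp']$ and $\alpha=x_0-x_0'$, omitting these scalars if $h=0$. We may assume that $[\alpha;\bfp;\bfp']\neq0$. Lemma \ref{lem:parallel} gives $(\bfS^\transp\bphi)\bfp^\transp=(\bfS'^\transp\bphi)\bfp'^\transp$. Both $\bfS^\transp\bphi$ and $\bfS'^\transp\bphi$ have norm $\|\bphi\|$, so $\bfp'=\pm\bfp$. Also $\bfp\neq0$, since otherwise $\bfp'$ and $\alpha$ would vanish too.

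Suppose that $\bfp'=-\bfp$. Then $[\one_h,(\bfS+\bfS')\bfB]\,[\alpha;\bfp]=0$. The matrix $\bfS+\bfS'$ has no zero row, and it has at most two nonzero entries in each column. A spanning set of its columns therefore has at least $\lceil n/2\rceil=k+h$ members. Hence the maximal rank of $[\one_h,(\bfS+\bfS')\bfB]$ is $k+h$, and regularity forces $\bfp=0$, a contradiction.

Thus $\bfp'=\bfp$, which settles the case $h=0$. If $h=1$, we have $\alpha\one=(\bfS'-\bfS)\bfB\bfp$ and $\bfS^\transp\bphi=\bfS'^\transp\bphi$. Taking entrywise absolute values in the second identity gives $\bfS^\transp|\bphi|=\bfS'^\transp|\bphi|$. Multiplying the first identity by $|\bphi|^\transp$ now gives $\alpha=0$.
\end{proof}

\subsection{The label lists are short}

\begin{proposition}\label{prop:lists}
Let $\bfB$ be marked and $N\geq2k+2e$. Let $\bfx\neq0$ explain $\bfy\in\bZ^N$, with index set $\clJ$ and labels $s(j)$. Then Algorithm 1 reaches Step 3, and $\{(j,s(j)):j\in\clJ\}$ is a heavy matching.
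\end{proposition}

\begin{proof}
Any $k$ rows of $\bfB$ are independent, so $\bfx$ is rational. Fix $r$, write $q=q_r$, and let $d=\min_l\nu_q(x_l)$. Modulo $q$, the vector $q^{-d}\bfx$ is the coefficient vector of a nonzero polynomial of degree less than $k$. By \eqref{eqn:marked}, $\bfb^i$ is $q^{\beta_{\pi_r(i)}}$ times an integer vector congruent to $\bfv^i$ modulo $q$. Therefore
\begin{equation}\label{eqn:val}
\nu_q(y_j)\geq d+\beta_{\pi_r(s(j))}\qquad\text{for all }j\in\clJ,
\end{equation}
with equality unless $s(j)$ is a root of that polynomial. Call $j$ \emph{tight at $r$} if equality holds. At least $N-e-k+1$ indices are tight, so $d$ passes the test in Step 1.

Suppose that $d'$ also passes. There are at most $N$ observed exponents, so the sets $\{d+\beta_i\}$ and $\{d'+\beta_i\}$ share at least $2(N-e-k+1)-N\geq2$ elements. The Sidon property gives $d'=d$. Hence $d_r=d$.

It follows from \eqref{eqn:val} that $s(j)\in\clL_j$ for all $j\in\clJ$. If $j$ is tight at $r$, the definition of $\clL_j$ shows that $\pi_r(s(j))=\max\pi_r(\clL_j)$. Averaging over $r$ and using \eqref{eqn:balanced}, we obtain
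\[
N-e-k+1\leq\sum_{j\in\clJ}\Big(\omega_j+\frac1M\Big)\leq\sigma+1,
\qquad\text{where }\sigma=\sum_{j\in\clJ}\omega_j .
\]
Thus $\sigma\geq k+e$. The $e$ remaining indices have weight at most $1$ each, so $0<W\leq\sigma+e$. Consequently $\sigma^2\geq(\sigma-e)(\sigma+e)\geq kW$.
\end{proof}

\subsection{Computing the digits}

\begin{proposition}\label{prop:digits}
Whenever Algorithm 1 reaches Step 3, we have $|\clX_m|\leq N$ for all $m\geq0$. Moreover, $\clX_{m+1}$ can be computed from $\clX_m$ in time polynomial in $m$ and the input length.
\end{proposition}

\begin{proof}
The first claim is a weighted Johnson bound. Let $n=|\clX_m|$, and choose a heavy matching satisfying \eqref{eqn:cong} for each $\bfz\in\clX_m$. Any $k$ rows of $\bfB$ have determinant prime to $w$, so the matchings of two different vectors share at most $k-1$ pairs. Let $\chi$ be the sum of the indicator functions of the $n$ matchings. On the pairs with $i\in\clL_j$, let $\omega(j,i)=\omega_j$, so that $\|\omega\|^2=W$. The Cauchy--Schwarz inequality gives
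\[
n^2kW\leq\langle\chi,\omega\rangle^2\leq W\big(nN+n^2(k-1)\big),
\]
and hence $n\leq N$.

Membership in $\clX_m$ can be tested by computing a maximum-weight bipartite matching. In particular this determines $\clX_0\subset\{0\}$. Every element of $\clX_{m+1}$ has the form $\bfz+w^m\bfp$, with $\bfz\in\clX_m$ and $\bfp\in\{0,\dots,w-1\}^k$. Fix $\bfz$. For each pair $(j,i)$ with $i\in\clL_j$ that satisfies \eqref{eqn:cong}, form the point
\[
\big(i,\ (y_j-\langle\bfb^i,\bfz\rangle)/w^m\big)\in\bF_w^2
\]
with weight $\lceil 3kM\omega_j\rceil$. If a point arises more than once, keep its largest weight. Since $M\omega_j\geq1$, the sum $\Sigma$ of the squared weights satisfies
\[
(k-1)\Sigma\leq(k-1)(3kM)^2\Big(1+\frac1{3k}\Big)^2W<(3kM)^2kW .
\]
Suppose that $\bfz+w^m\bfp\in\clX_{m+1}$. Since $\bfb^i\equiv\bfv^i\pmod w$, the polynomial with coefficient vector $\bfp$ passes through the points of a heavy matching. These points are distinct, and the square of their total weight is at least $(3kM)^2kW$. So the algorithm of Fact \ref{fact:gs} lists $\bfp$. Testing all listed vectors for membership yields $\clX_{m+1}$.
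\end{proof}

\begin{proposition}\label{prop:alg1}
Algorithm 1 runs in polynomial time and lists every explanation of $\bfy$.
\end{proposition}

\begin{proof}
The running time follows from Proposition \ref{prop:digits}. Let $\bfx\neq0$ be an explanation. By Cramer's rule, its entries have numerators and denominators bounded by $H$, and the denominators are prime to $w$. By Proposition \ref{prop:lists}, its residue modulo $w^m$ lies in $\clX_m$. Step 4 therefore lists $\bfx$.
\end{proof}

\subsection{Recovery with the perturbed matrix}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
By Hoeffding's inequality, \eqref{eqn:balanced} fails for a given pair $(\clL,i)$ with probability at most $\exp(-2R/M^2)\leq\delta^2\exp(-2M)$. There are at most $M2^M$ pairs, so the permutations are balanced except with probability $\delta^2\leq\delta/2$.

The definition of regularity involves at most $2M^{2M}$ matrices. For each of them, choose a largest minor that is a nonzero polynomial in the entries of $\bfB$. The product of these minors has degree at most $2M^{2M+1}$. By the Schwartz--Zippel lemma it vanishes with probability at most $2M^{2M+1}/U\leq\delta/2$. From now on, assume that the permutations are balanced and that $\bfB$ is regular.

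The index sets of two explanations share at least $N-2e\geq2K-h=2k+h$ indices. Proposition \ref{prop:unique}, after rescaling the last $k$ coordinates by $D$, proves (a).

For (b) it suffices to produce a list containing the explanation, since a candidate $\bfx$ can be checked by comparing the multisets of entries of $\bfy$ and $\bfA\bfx$. If $h=0$, then $\bfB$ is marked and Proposition \ref{prop:alg1} applies.

If $h=1$, we try every pair $(j_0,i_0)\in[N]\times[M]$. Form the matrix with rows $\bfb^i-\bfb^{i_0}$ for $i\neq i_0$, and fill row $i_0$ with any solution of \eqref{eqn:marked} for the primes belonging to $i_0$. This matrix is marked with respect to those primes. Run Algorithm 1 with it on the $N-1\geq2k+2e$ numbers $y_j-y_{j_0}$, $j\neq j_0$. Suppose that $[x_0;\bfp]$ explains $\bfy$, and that $j_0\in\clJ$ and $i_0=s(j_0)$. Then $\bfp/D$ explains these differences and is listed. Finally, $x_0=y_{j_0}-\langle\bfb^{i_0},\bfp/D\rangle$.
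\end{proof}

With more oversampling, one prime is enough and no randomness is needed.

\begin{proposition}\label{prop:explicit}
Let $K\geq2$, let $q>M$ be prime, and put $A_{il}=q^{\beta_i}\,i^{\,l-1}$. Then (a)--(c) of Theorem \ref{thm:main} hold for $e=0$ and $M\geq N\geq3K-2$.
\end{proposition}

\begin{proof}
If $\bfy=0$ then $\bfx=0$. Let $\bfx\neq0$ be rational, and let $p$ be the polynomial with coefficient vector $\bfx$. Since $N\geq 2K$, the proof of Proposition \ref{prop:lists} shows how to find $d=\min_l\nu_q(x_l)$ from $\bfy$. Whenever $\nu_q(y_j)=d+\beta_i$, form the point $(i,q^{-\beta_i}y_j)$. At least $2K-1$ of these points, with distinct first coordinates, lie on the graph of $p$, and at most $K-1$ lie off it.

We now use the Berlekamp--Welch argument. By linear algebra, find a nonzero pair of polynomials $E,F$, of degrees at most $K-1$ and $2K-2$, with $E(t)u=F(t)$ at every point $(t,u)$. Such a pair exists: let $E$ vanish at the wrong points and take $F=Ep$. For any such pair, $Ep-F$ has at least $2K-1$ roots, so $p=F/E$.

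This proves (b), and uniqueness for rational signals. Part (a) follows because $\clN([\bfS\bfA,-\bfS'\bfA])$ has a rational basis. Part (c) follows from Proposition \ref{prop:noise} below.
\end{proof}

\subsection{Recovery with an i.i.d.\ matrix}

Algorithm 2 does not try to identify $\bfS$. By Lemma \ref{lem:parallel}, \emph{every} integer relation $\bfZ\bfS\bfA\bfx=\bfT\bfA\bfz$ with $\bfz\neq0$ reveals the direction of $\bfx$, including relations planted by an adversary. The following lemma, proved in the Appendix, makes this observation quantitative.

\begin{lemma}\label{lem:cond}
In the setting of Theorem \ref{thm:iid}, the following holds with probability at least $1-\delta$. All entries of $\bfA$ lie in $[-\rho,\rho]$. Moreover, for every integer $H\geq2$ and all integer $2K\times M$ matrices $\bfZ,\bfZ'$ with entries in $[-H,H]$, the matrix $\bfG=[\bfZ\bfA,-\bfZ'\bfA]$ has maximal rank at $\bfA$, and
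\[
\dist(\bfu,\clN(\bfG))\leq(\rho H/\delta)^{O(M^3)}\|\bfG\bfu\|\qquad\text{for all }\bfu .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Assume the event of Lemma \ref{lem:cond}. Write $a\lesssim b$ if $a\leq(\rho/\delta)^{cM^c}b$ for an absolute constant $c$, and $a\asymp b$ if $a\lesssim b\lesssim a$. We use a fixed number of such estimates and take $\kappa$ large compared with all of them.

The matrix $\bfA$ is regular, with $h=0$. Apply Lemma \ref{lem:cond} to the first $2K$ rows of $\bfS$ and $\bfS'$. By Proposition \ref{prop:unique}, every vector of $\clN(\bfG)$ has two equal halves. Hence $\|\bfx-\bfx'\|\leq\sqrt2\,\dist([\bfx;\bfx'],\clN(\bfG))$, which proves (a).

Taking $\bfx'=0$ gives $\|\bfS\bfA\bfx\|\asymp\|\bfx\|$. In (b), therefore, $\bfy=0$ forces $\bfx=0$. Otherwise $\|\bfx\|\asymp1$ after the rescaling.

Consider a member of $\clF$ all of whose rows are selected by $\bfS$, and let $\bfT$ select it. Put $\bfZ^*=\bfT\bfS^\transp$, so that $\bfZ^*\bfS=\bfT$. Let $\bfz^*$ be a point of $\varepsilon\bZ^K$ nearest to $\bfx$. Then $\|\bfg(\bfZ^*,\bfz^*)\|\lesssim1$ and $\|\bfz^*\|\asymp1$. Expand $\bfg(\bfZ^*,\bfz^*)$ in the reduced basis. By \eqref{eqn:lll}, every term has norm $\lesssim1$. By the triangle inequality, some term $\bfg(\bfZ,\bfz)$ has $\|\bfz\|\asymp1$. This term is a multiple of a basis vector and gives the same candidates as that vector.

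The entries of the integer matrix $\bfZ\bfS$ are $\lesssim1$ in absolute value, and
\[
\|\bfZ\bfS\bfA\bfx-\bfT\bfA\bfz\|
\leq\varepsilon\|\bfZ\|\,\|\bfx\|+\|\bfZ\bfy-\bfT\widetilde\bfA\bfz\|+\varepsilon\|\bfz\|\lesssim\varepsilon .
\]
By Lemma \ref{lem:cond}, $[\bfx;\bfz]$ is at distance $\lesssim\varepsilon$ from some $[\bar\bfx;\bar\bfz]\in\clN([\bfZ\bfS\bfA,-\bfT\bfA])$. By Lemma \ref{lem:parallel}, $\bar\bfz=\lambda\bar\bfx$. Both $\bar\bfx$ and $\bar\bfz$ have norm $\asymp1$, so $|\lambda|\asymp1$ and $\|\bfz/\lambda-\bfx\|\lesssim\varepsilon$.

For $i=s(j^*)$ we get $|(\widetilde\bfA\bfz/\lambda)_i-y_{j^*}|\lesssim\varepsilon$. Since $|y_{j^*}|=1$, the candidate $y_{j^*}\bfz/(\widetilde\bfA\bfz)_i$ is at distance $\lesssim\varepsilon$ from $\bfx$, and its residual is $\lesssim\varepsilon$. The residual of the output $\widehat\bfx$ is no larger. So for some $\bfS'$, the estimate proved in (a) gives
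\[
\|\widehat\bfx-\bfx\|\lesssim\|\bfS\bfA\bfx-\bfS'\bfA\widehat\bfx\|
\lesssim\varepsilon\,(1+\|\widehat\bfx-\bfx\|).
\]
Since $\varepsilon\leq1/\kappa$, this implies $\|\widehat\bfx-\bfx\|\leq\kappa\varepsilon\|\bfx\|$.
\end{proof}

\section{Converse Result for Arbitrary Matrices}\label{sec:converse}

The thresholds in Theorem \ref{thm:main} cannot be lowered, whatever the running time. For $e=0$ this goes back to \cite{uhv,han}, and the general statement is a form of the half-Singleton bound \cite{cghl}. We include the short proof, which uses a cyclic shift as in \cite{uhv}.

\begin{theorem}\label{thm:converse}
Let $\bfA$ be any real $M\times K$ matrix and let $e\leq N\leq M+e$. If $N\leq2K-2+2e$, then some $\bfy\in\bR^N$ has two explanations. The same holds for $N=2K-1+2e$, unless $\one$ lies in the range of the matrix formed by the first $2K-1$ rows of $\bfA$.
\end{theorem}

\begin{proof}
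Put $n=N-2e$. If $n\leq0$, then $\bfy$ has room for $N-e$ measurements of each of two arbitrary signals. Otherwise let $\bfA_n$ consist of the first $n$ rows, and let ${\bf\Pi}$ be the cyclic shift. It suffices to find $\bfx\neq\bfx'$ with $\bfA_n\bfx={\bf\Pi}\bfA_n\bfx'$, since we can append $e$ further measurements of each signal to this common vector.

If $\bfA_n$ is not injective, take a nonzero $\bfx\in\clN(\bfA_n)$ and $\bfx'=0$. Suppose that it is injective. The solutions $(\bfx,\bfx')$ form a space of dimension at least $2K-n$. Those with $\bfx=\bfx'$ have $\bfA_n\bfx$ constant. They form a space of dimension at most $1$, and of dimension $0$ if $\one\notin\clR(\bfA_n)$. In both cases of the theorem there is therefore another solution.
\end{proof}

For $K\geq2$, the matrix $[\one,\bfA_{2K-1}]$ has full column rank on an open dense set of matrices $\bfA$. For $\bfA^0$ in this set and small $\varepsilon$, no perturbation can do better than $2K+2e$.

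\section{Global Stability under Additive Noise}\label{sec:stability}

Noise destroys the divisibility on which Algorithm 1 relies. We repair this by moving $\bfy$ to a nearby vector that satisfies exactly all the small integer relations that $\bfy$ satisfies approximately. The idea is in the spirit of Frank and Tardos \cite{ft}. The next proposition completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:noise}
Let $\bfA$ be a rational matrix for which (a) and (b) of Theorem \ref{thm:main} hold, for given $N$ and $e$ with $N>2e$. Then (c) holds as well.
\end{proposition}

\begin{proof}
Note that $N\leq2M$. Let $D$ be a common denominator of the entries of $\bfA$, and put $\bfC=D\bfA$. Take an integer $H\geq(K+1)\|\bfC\|^K$ of polynomial bit length, and put $H'=2^{N^2+1}H$. Reduce the lattice
\[
\{(\bfr,\ \langle\bfr,\bfy\rangle/\eta):\ \bfr\in\bZ^N\}.
\]
Let the rows of $\bfQ$ be the parts $\bfr$ of the reduced basis vectors of norm at most $H'$. Let $\bfy'$ be the orthogonal projection of $\bfy$ onto $\clN(\bfQ)$, with $\bfy'=\bfy$ if $\bfQ$ has no rows. Return the explanation $\widehat\bfx$ of the rational vector $\bfy'$.

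To analyze this, suppose that $\|\bfy_\clJ-\bfS\bfA\bfx\|\leq\eta$. By (a), $\bfS\bfC$ has rank $K$. Call $\bfr\in\bZ^N$ a \emph{true relation} if it is supported on $\clJ$, satisfies $\bfr_\clJ^\transp\bfS\bfC=0$, and has norm at most $H$. By Cramer's rule, the restrictions of the true relations to $\clJ$ span $\clR(\bfS\bfC)^\perp$. Each true relation has $|\langle\bfr,\bfy\rangle|\leq H\eta$, so it gives a lattice vector of norm at most $2H$. By \eqref{eqn:lll}, it is a combination of the rows of $\bfQ$. Hence $\bfy'_\clJ\in\clR(\bfS\bfA)$, and (a) and (b) give $\bfy'_\clJ=\bfS\bfA\widehat\bfx$.

The integer matrix $\bfQ$ satisfies $\|\bfQ\|\leq NH'$ and $\|\bfQ\bfy\|\leq NH'\eta$. By \eqref{eqn:minor}, $\|\bfy-\bfy'\|\leq(NH')^N\eta$. Applying \eqref{eqn:minor} to $\bfS\bfC$, we conclude that
\[
\|\widehat\bfx-\bfx\|\leq D\,\|\bfC\|^{K-1}\big(1+(NH')^N\big)\,\eta .\qedhere
\]
\end{proof}

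The same device carries a problem over a large prime field back to the integers.

\begin{proof}[Proof of Corollary \ref{cor:codes}]
Apply the variant of Theorem \ref{thm:main} to $\bfA^0=[\one,0]$ with $\varepsilon=\delta=1/4$. Define $\bfC$, $H$ and $H'$ as in the last proof, and let $P$ exceed $(NH')^N$ for all $N\leq2M$.

Let $\bfy\in\bF_P^N$ be received when $\bfC\bfx$ is sent. If $b$ of its symbols were inserted, then $N-2b\geq2K-1$. So $e=\lfloor(N-2K+1)/2\rfloor$ is at least $b$. Hence $\bfy_\clJ=\bfS\bfC\bfx$ over $\bF_P$ for some $\bfS$ and some $\clJ$ of size $N-e$.

Reduce the lattice $\{\bfr\in\bZ^N:\langle\bfr,\bfy\rangle=0\text{ in }\bF_P\}$, and let the rows of $\bfQ$ be the basis vectors of norm at most $H'$. As before, their span contains the true relations. The rows are independent, and all minors of $\bfQ$ are smaller than $P$ in absolute value. Cramer's rule therefore gives integer vectors $\bfy^1,\dots,\bfy^m$ that form a basis of $\clN(\bfQ)$ both over $\bQ$ and over $\bF_P$. Write $\bfy=\sum_l\alpha_l\bfy^l$ over $\bF_P$.

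Each $\bfy^l$ satisfies the true relations, so $\bfy^l_\clJ=\bfS\bfC\bfx^l$ for a rational vector $\bfx^l$, which Theorem \ref{thm:main} computes. A nonzero $K\times K$ minor of $\bfS\bfC$ is smaller than $P$ in absolute value. Thus the denominators of $\bfx^l$ are prime to $P$, and $\bfS\bfC$ is injective over $\bF_P$. It follows that $\bfx=\sum_l\alpha_l\bfx^l$.
\end{proof}

\section{Conclusions}\label{sec:conc}

Universal recovery from unlabeled measurements is possible in polynomial time with the least number of measurements that uniqueness permits. This holds for any number of unobserved rows and in the presence of outliers, after an arbitrarily small change to the sensing matrix.

Three questions remain open. First, for an \emph{unperturbed} i.i.d.\ matrix with, say, $M=2N=4K$, Algorithm 2 takes exponential time, and we have neither a polynomial algorithm nor a hardness proof. Second, our construction at the optimal threshold is randomized, and our explicit matrix needs $3K-2$ measurements. Third, our stability constants are of size $2^{\poly(M)}$, so the algorithms need polynomially many accurate bits per measurement and are not meant for practical noise levels. We do not know how much noise an efficient universal algorithm can tolerate.

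\appendices
\section{Proof of Lemma \ref{lem:cond}}

Let $\mu$ be the restriction of the law of an entry to the set $\{a:\max\{|a|,f(a)\}\leq\rho\}$. It has mass at most $1$ and density at most $\rho$. We first bound the measure of the set on which an integer polynomial is small.

\begin{proposition}\label{prop:small}
Let $F$ be a nonzero polynomial in $n$ variables, with integer coefficients and degree at most $\ell$. For $0<\theta\leq1$,
\[
\mu^{\otimes n}\{|F|<\theta^\ell\}\leq2\ell\rho\theta .
\]
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ we have $|F|\geq1$. For $n\geq1$, let $d$ be the degree of $F$ in the first variable, and let $F_1$ be the coefficient of the $d$-th power of that variable. Then $F_1$ has degree at most $\ell-d$. By induction, $|F_1|\geq\theta^{\ell-d}$ outside a set of measure at most $2(\ell-d)\rho\theta$.

Fix the other variables outside this set, and factor $F$ over the complex numbers. If $|F|<\theta^\ell$, the first variable lies within $\theta$ of one of the $d$ roots. This event has measure at most $2d\rho\theta$.
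\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
Except with probability $\delta/2$, every entry $a$ of $\bfA$ satisfies $\max\{|a|,f(a)\}\leq\rho$. For $H\geq2$ put
\[
\theta_H=\frac{\delta}{4M\rho\,(2H+1)^{2M^2+2}} .
\]
There are at most $(2H+1)^{2M^2}$ pairs $(\bfZ,\bfZ')$ with entries in $[-H,H]$. The claim is trivial for the zero pair. For every other pair, choose a largest minor of $\bfG$ that is a nonzero polynomial in the entries of $\bfA$. It has integer coefficients and degree at most $2K\leq M$.

By Proposition \ref{prop:small} and the union bound, all these minors have absolute value at least $\theta_H^M$, for all $H$ simultaneously, outside a further event of probability at most
\[
\sum_{H\geq2}(2H+1)^{2M^2}\cdot2M\rho\,\theta_H=\frac\delta2\sum_{H\geq2}(2H+1)^{-2}\leq\frac\delta2 .
\]
Outside the two exceptional events, every $\bfG$ has maximal rank and $\|\bfG\|\leq M^2H\rho$. Inequality \eqref{eqn:minor} then gives the claim with the constant $(M^2H\rho/\theta_H)^M=(\rho H/\delta)^{O(M^3)}$.
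\end{proof}

\end{document}
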